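# Extended reach for dark matter in the Mono-Z′ portal from a narrow dimuon resonance search at the ILC with √s = 500 GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the production of fermionic dark matter with a light Z′ boson at the 500 GeV International Linear Collider (ILC), in the light vector scenario of the Mono-Z′ model. The search combines a 1% dimuon mass window, a right-handed electron beam and a transverse-momentum cut that kinematically removes two-photon and τ-pair events. We prove a lower bound on the signal acceptance that holds for any Z′ polarization, and we calculate the leading backgrounds analytically. With 1 ab⁻¹, the expected 95% confidence level (CL) exclusion reaches a dark matter mass of 160 GeV for Z′ masses from 20 to 80 GeV, and 191 GeV at the lower end of that range. The corresponding earlier values are 122 and 170 GeV. With 4 ab⁻¹ the reach becomes 173 GeV and more than 200 GeV. These are analytic projections under stated detector assumptions.

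## I. Introduction

The Standard Model (SM) has no candidate for the dark matter seen in cosmological data [1]. Colliders search for it through a visible object recoiling against missing momentum. In the Mono-Z′ model of Autran, Bauer, Lin and Whiteson [2], that object is a new gauge boson. ATLAS has searched for this signature at Z′ masses above 200 GeV [3]. A lighter Z′ that couples mainly to leptons is better suited to an electron-positron collider.

Elgammal [4] studied the light vector (LV) scenario at the 500 GeV ILC with 1 ab⁻¹. Write $M$ for the Z′ mass and $m_1$ for the dark matter mass. The expected exclusion covers $m_1\le122$ GeV for $20\le M\le80$ GeV, and reaches 170 GeV at $M=21.5$ GeV.

A later study [5] uses the dimuon decay angle and 4 ab⁻¹. We recall its reach as 145 GeV across the Z′ mass range and 178 GeV for the lightest Z′, but we have not been able to recheck these two figures. They are the strongest ILC projections for this benchmark that we know of. Inclusive searches for a narrow Z′ at the ILC have also been studied [6, 7], but they do not test for dark matter production.

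The mass window of Ref. [4] is at least 27 GeV wide, far more than the ILC tracking resolution. In this analysis we narrow it to 1% of $M$. We also treat several backgrounds that are not listed in Ref. [4]: τ decays, two-photon processes and $t$-channel $W$ exchange. No events are simulated.

Section II describes the model and Section III the backgrounds. Section IV gives the selection and its efficiency. The limits are presented in Section V and summarized in Section VI.

## II. The light vector scenario

The Z′ couples to leptons and to two Majorana fermions [2]:

$$
\mathcal L\supset g_l Z'_\mu\,\bar\ell\gamma^\mu\ell+\frac{g_{DM}}2 Z'_\mu\left(\bar\chi_2\gamma^\mu\gamma^5\chi_1+\bar\chi_1\gamma^\mu\gamma^5\chi_2\right). \tag{1}
$$

The signal is $e^+e^-\to Z'^*\to\chi_1\chi_2$, followed by $\chi_2\to\chi_1Z'$ and $Z'\to\mu^+\mu^-$. We keep the benchmark of Ref. [4]:

$$
g_l=0.003,\qquad g_{DM}=1,\qquad m_2=m_1+M+25\ \text{GeV},\qquad (P_{e^-},P_{e^+})=(+0.8,-0.3).
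$$

The Z′ width is below 0.1 MeV.

For a direct comparison we also take the signal cross sections from Ref. [4]. They are listed in Table I. We interpolate $\ln\sigma$ linearly in $m_1$, which errs on the low side because its slope steepens with $m_1$.

**Table I.** Signal cross section times branching ratio in ab, from Table II of Ref. [4].

| $m_1$ (GeV) | $M=20$ GeV | 40 | 60 | 80 |
|---|---|---|---|---|
| 125 | 269 | 193 | 156 | 128 |
| 150 | 162 | 111 | 82.6 | 59.7 |
| 170 | 89.5 | 57.7 | 37.2 | 21.2 |
| 175 | 74.1 | 46.4 | 28.2 | 14.5 |
| 200 | 18.4 | 8.08 | 2.02 | 0.115 |

The Z′ momentum in the $\chi_2$ rest frame and the $\chi_2$ width are

$$
p_*=\frac{\sqrt{[(m_1+m_2)^2-M^2][(m_2-m_1)^2-M^2]}}{2m_2},
$$

$$
\Gamma_2=\frac{g_{DM}^2\,p_*}{8\pi m_2^2}\left[(m_1+m_2)^2-M^2\right]\left[2+\frac{(m_2-m_1)^2}{M^2}\right]. \tag{2}
$$

Near the limits found below, $\Gamma_2$ is 20–33 GeV. Our acceptance bound will therefore not assume a narrow $\chi_2$. The benchmark is strongly coupled, so Table I has a theoretical uncertainty, which we inherit. Our limits on the cross section do not depend on its normalization.

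## III. Calculation of the SM backgrounds

We use $\alpha=1/128$, $s_W^2=0.231$, $m_W=80.4$ GeV and $m_Z=91.19$ GeV, with $\alpha_0=1/137$ for real photon emission. The chosen beam polarization gives $e^-_Le^+_R$ and $e^-_Re^+_L$ collisions the weights $w_L=0.035$ and $w_R=0.585$.

For each process we calculate $\rho=d\sigma/d\ln m_{\mu\mu}$ at $m_{\mu\mu}=M$, with the requirement

$$
E_{\mu\mu}<E_c\equiv90\ \text{GeV}+0.8M. \tag{3}
$$

We write $u=\operatorname{arccosh}(E_c/M)$. For luminosity $L$, the yield in a 1% window is $0.01L\rho$. The other cuts of Section IV are not applied to these processes, which overestimates them.

### A. W pairs

We label each $W$ by the preferred direction of its decay lepton: forward ($F$), backward ($B$), or longitudinal polarization ($0$). Thus $F$ denotes a $W^-$ of helicity $-1$ or a $W^+$ of helicity $+1$.

Let $\beta$ and $\gamma$ be the velocity and boost of the $W$. Set $\xi=1+\beta^2-2\beta\cos\theta$ and $\zeta=s/(s-m_Z^2)$. The Born helicity cross sections [8] are

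$$
\frac{d\sigma}{d\cos\theta}=\frac{\pi\alpha^2\beta}{s}\mathcal M^2d^2,\qquad
\mathcal M=\beta a(\zeta-1)+\frac{\delta_L}{2s_W^2}\left[\frac{b-c/\xi}{\beta}-\beta a\zeta\right]. \tag{4}
$$

Here $\delta_L$ is 1 for left-handed electrons and 0 otherwise. For $FF$ and $BB$ one has instead $\mathcal M^2=2\delta_L/(s_W^4\xi^2)$. The angular integrals are elementary and give Table II.

**Table II.** $W$-pair cross sections. Mixed classes include both orderings. The function $d$ is given for left-handed electrons, and $\theta\to\pi-\theta$ for right-handed ones. The last column is $(w_L\sigma_L+w_R\sigma_R)\times0.108^2$.

| Class | $(a,b,c)$ | $d$ | $\sigma_L$ (pb) | $\sigma_R$ (pb) | $\sigma_{ij}$ (fb) |
|---|---|---|---|---|---|
| $FF$ | – | $\frac12(1+\cos\theta)\sin\theta$ | 25.99 | 0 | 10.61 |
| $BB$ | – | $\frac12(1-\cos\theta)\sin\theta$ | 0.98 | 0 | 0.400 |
| $F0$ | $(2\gamma,2\gamma,2(1-\beta)/\gamma)$ | $\frac12(1+\cos\theta)$ | 0.885 | 0.0155 | 0.467 |
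| $B0$ | $(2\gamma,2\gamma,2(1+\beta)/\gamma)$ | $\frac12(1-\cos\theta)$ | 0.160 | 0.0155 | 0.171 |
| $00$ | $(2\gamma^2+1,2\gamma^2,2/\gamma^2)$ | $\sin\theta/\sqrt2$ | 0.424 | 0.083 | 0.737 |
| $FB$ | $(1,1,1/\gamma^2)$ | $\sin\theta/\sqrt2$ | 0.033 | 0.0004 | 0.016 |

The total is 12.4 fb. With both polarizations reversed it is 194 fb, so the 232.8 fb listed in Ref. [4] appears to correspond to the reversed setting. The signal cross section is the same for both settings.

At leading power in $m_W^2/s$, the muons have energies $x_i\sqrt s/2$ and $m_{\mu\mu}^2=sx_1x_2$. The decay azimuths can then be integrated freely, which removes the interference between helicities. The direct lepton spectra $f(x)$ are $3x^2$, $6x(1-x)$ and $3(1-x)^2$ for $F$, $0$ and $B$.

A muon from $W\to\tau\to\mu$ takes a fraction $z$ of the τ energy, with density $\frac43(1-z^3)\le\frac43$ [9]. For a muonic τ branching ratio of 0.174, this adds at most $0.232\int_x^1 f(x')\,dx'/x'$ to each spectrum. We therefore use

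$$
\begin{aligned}
g_F&=3x^2+0.348(1-x^2),\\
g_0&=6x(1-x)+0.696(1-x)^2,\\
g_B&=3(1-x)^2+0.696\left[\ln(1/x)-\tfrac32+2x-\tfrac12x^2\right].
\end{aligned}\tag{5}
$$

With $x_{1,2}=(M/\sqrt s)e^{\pm y}$, Eq. (3) becomes $|y|<u$, and

$$
\rho_{WW}=\frac{2M^2}{s}\int_{-u}^{u}dy\sum_{\text{classes}}\sigma_{ij}\,g_i(x_1)g_j(x_2)\equiv\frac{4M^2u}{s}\,\bar G. \tag{6}
$$

The symmetrized integrand is nearly constant. At $M=80$ GeV it equals 6.54, 6.60 and 7.51 fb for $y=0$, $u/2$ and $u$. We obtain $\bar G$ by Simpson's rule on these three points.

The leading-power approximation can be checked for isotropic decays. The exact density of $m^2=m_{\mu\mu}^2$ above $(13.3\text{ GeV})^2$ is then $\ln[s(1+\beta)^2/4m^2]/(s\beta)$. In our mass range it agrees with the leading-power form $\ln(s/m^2)/s$ to 5%.

### B. W exchange

The process $e^-_Le^+_R\to\nu_e\bar\nu_e\mu^+\mu^-$ proceeds through $t$-channel $W$ exchange. We bound it in the high-energy limit at fixed dimuon momentum $k$.

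Let $n_{A,B}=(1,0,0,\pm1)$ and $k=k_+n_A+k_-n_B+k_\perp$, so that $m_T^2=M^2+k_T^2=4k_+k_-$. The two $W$ bosons carry transverse momenta $\mathbf q_1$ and $\mathbf q_2=\mathbf q_1-\mathbf k_T$. With $t_i=\mathbf q_i^2+m_W^2$, the amplitude and cross section are

$$
\mathcal A=\frac{g^2s}{t_1t_2}\left(\frac{e^2f_h}{M^2}\,C\cdot J+V_\nu\right),\qquad
d\sigma=|\mathcal A|^2\frac{d^2q_1}{16\pi^2s^2}\,\frac{dy\,d^2k_T}{16\pi^3}\,\frac{dM^2\,d\Phi_2}{2\pi}. \tag{7}
$$

Here $J$ is the muon current of chirality $h$. With $r=M^2/m_Z^2$, photon and $Z$ exchange combine into

$$
f_R=\frac1{1-r},\qquad f_L=\frac{1-r/(2s_W^2)}{1-r}.
$$

Emission from the $W$ and the four external fermions sums to the massive Lipatov vertex [10],

$$
C=-(q_1+q_2)_\perp+\Big(k_+-\frac{t_1}{2k_-}\Big)n_A-\Big(k_--\frac{t_2}{2k_+}\Big)n_B. \tag{8}
$$

Direct multiplication gives $C\cdot k=0$ and

$$
-C^2=\frac{4t_1t_2}{m_T^2}-(4m_W^2-M^2)\le\frac{4t_1t_2}{m_T^2}. \tag{9}
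$$

The decay integral is $\int d\Phi_2|C\cdot J|^2=-M^2C^2/12\pi$.

The term $V_\nu$ describes $W^+W^-\to\mu^+\mu^-$ through exchange of a neutrino with momentum $Q$. It occurs only for $h=L$. For muon momenta $\ell_{1,2}$, put $\omega^2=(\ell_1\cdot n_A)(\ell_2\cdot n_B)$. The spinor numerator has modulus $4\omega Q_T$, and $-Q^2=\omega^2+Q_T^2$. Hence

$$
|V_\nu|=\frac{g^2}4\,\frac{4\omega Q_T}{\omega^2+Q_T^2}\le\frac{g^2}2. \tag{10}
$$

The Cauchy–Schwarz inequality gives

$$
\int \frac{d^2q_1}{t_1t_2}\le\frac{\pi}{m_W^2},\qquad \int \frac{d^2q_1}{(t_1t_2)^2}\le\frac{\pi}{3m_W^6}.
$$

We combine the two terms of Eq. (7) with the triangle inequality and use $m_T\le E_c$. The result is

$$
\rho_t\le w_L\sigma_0\frac{\alpha^2}{3\pi^2}\,I(E_c/M)\,\Phi,\qquad
\Phi=f_R^2+\left(|f_L|+\frac{ME_c}{4\sqrt2\,s_W^2m_W^2}\right)^2. \tag{11}
$$

Here $\sigma_0=g^4/(16\pi m_W^2)=216$ pb. The function $I$ is the integral of $dy\,dm_T^2/m_T^2$ over the allowed region:

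$$
I(R)=4\int_0^{\operatorname{arccosh}R}v\tanh v\,dv. \tag{12}
$$

Equation (11) is a bound only at leading power, and the corrections at 500 GeV are large. They reduce the rate in a case that we can check. For unpolarized $e^+e^-\to\nu_e\bar\nu_eZ$, the same method gives

$$
\frac{\sigma_0}{4}\,\frac{g^2c_W^2}{4\pi^2}\,I(2.83)\simeq2\ \text{pb},
$$

whereas the known cross section is about 0.2 pb [11].

### C. Radiative production of an invisible Z

The process $e^+e^-\to Z(\nu\bar\nu)\mu^+\mu^-$ satisfies Eq. (3) only if a hard photon lowers the squared collision energy to $s'=zs$. Momentum conservation then requires

$$
(m_Z+M)^2\le s'\le2\sqrt s\,E_c+m_Z^2-M^2. \tag{13}
$$

For one electron chirality and unit couplings, two neutral vector bosons are produced with cross section $T(s')/s'$ [12], where

$$
T=\frac1{2\pi s'}\left[\frac{s'^2+\Sigma^2}{s'-\Sigma}\ln\frac{s'-\Sigma+\lambda}{s'-\Sigma-\lambda}-2\lambda\right]. \tag{14}
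$$

Here $\Sigma=m_Z^2+M^2$ and $\lambda^2=(s'-\Sigma)^2-4m_Z^2M^2$. We replace $T$ by its largest value in the range (13), which lies at the upper end. Folding with the photon radiator [13] gives

$$
\rho_Z=0.2\,\frac{4\alpha^2}3\,\kappa\,\frac{\alpha_0}\pi\Big(\ln\frac s{m_e^2}-1\Big)\frac{T_{\max}K}{s},\qquad K=\int\frac{(1+z^2)\,dz}{z(1-z)}. \tag{15}
$$

The factor 0.2 is the invisible branching ratio. The coupling factor is

$$
\kappa=e^2\sum_{h,h'}w_h\,c_h^2\left(1-\frac{r\,c_hc_{h'}}{1-r}\right)^2,\qquad c_L=\frac{s_W^2-\frac12}{s_Wc_W},\quad c_R=\frac{s_W}{c_W}.
$$

### D. Total background

Table III collects the yields. We have not calculated singly resonant diagrams, radiative corrections to $W$ pairs, $\gamma\gamma\to WW$, $s$-channel neutrino pairs away from the $Z$ pole, or $Z\to\tau\tau$ produced with neutrinos. To allow for them we double the calculated total. This factor is an assumption, and Section V shows the effect of a much larger one.

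**Table III.** Background inputs and yields in the 1% window for 1 ab⁻¹.

| $M$ (GeV) | 20 | 40 | 60 | 80 |
|---|---|---|---|---|
| $u$ | 2.352 | 1.780 | 1.475 | 1.273 |
| $\bar G$ (fb) | 8.5 | 7.3 | 6.8 | 6.7 |
| $I$ | 9.52 | 4.95 | 3.11 | 2.13 |
| $\Phi$ | 2.52 | 3.22 | 4.30 | 37.8 |
| $T_{\max}K$ | 3.26 | 2.63 | 2.34 | 2.19 |
| $\kappa$ | 0.0374 | 0.0379 | 0.0409 | 0.0879 |
| $W$ pairs, Eq. (6) | 1.3 | 3.3 | 5.8 | 8.8 |
| $W$ exchange, Eq. (11) | 3.8 | 2.5 | 2.1 | 12.6 |
| Invisible $Z$, Eq. (15) | 1.9 | 1.6 | 1.5 | 3.0 |
| **$N_b$, twice the sum** | **14** | **15** | **19** | **49** |

## IV. Event selection

Let $\mathbf p_{1T}$ and $\mathbf p_{2T}$ be the transverse momenta of the muons. We define $D$ as the distance from the origin to the segment joining them:

$$
D=\min_{0\le v\le1}|v\,\mathbf p_{1T}+(1-v)\,\mathbf p_{2T}|. \tag{16}
$$

It plays the role of the momentum transverse to the projected thrust axis, which is used in stau searches [14]. The cuts are listed in Table IV.

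**Table IV.** Event selection.

| Step | Requirement |
|---|---|
| (i) | Two opposite-charge muons with $\lvert\eta\rvert<2.5$ |
| (i) | Scalar $p_T$ sum of all other detected particles below 1 GeV |
| (ii) | $D>3$ GeV |
| (ii) | $E_{\mu\mu}<E_c$ |
| (ii) | $\lvert m_{\mu\mu}-M\rvert<0.005M$ |

We make three assumptions about the detector:

- It is hermetic down to 6 mrad, the nominal coverage of the ILD detector [15, 16]. Like Ref. [4], we do not model beam-induced overlay or gaps in the forward calorimeter.
- The dimuon mass resolution is Gaussian and equal to 0.25%. The ILD design value $\sigma_{p_T}/p_T=2\times10^{-5}\,p_T/\text{GeV}\oplus10^{-3}/\sin\theta$ [15] gives 0.1–0.2% for typical signal muons.
- Each muon is identified with 98% efficiency.

### A. Removal of two-photon and τ-pair events

Step (i) rejects $t\bar t$ and four-muon events. We now show that the cut on $D$ rejects every event in which the muons come from a $\mu$ or $\tau$ pair and the only neutrinos come from τ decays. This includes both Drell–Yan and two-photon production.

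Particles lost below 6 mrad carry a total transverse momentum of at most $0.006\sqrt s=3$ GeV. Other detected particles carry at most 1 GeV. The parent leptons therefore satisfy $|\mathbf P_{1T}+\mathbf P_{2T}|\le4$ GeV.

Consider a τ with momentum $\mathbf P$ and rapidity $Y$, whose muon has rest-frame four-momentum $(E^*,\mathbf p^*)$. The Lorentz boost gives

$$
\mathbf p=x\mathbf P+\mathbf p^*,\qquad x=\frac{E^*+p^*_\parallel\tanh(Y/2)}{m_\tau}.
$$

Decay kinematics imply $0<x\le1$ and $|\mathbf p^*|\le m_\tau/2$. A directly produced muon has $x=1$ and $\mathbf p^*=0$. Choosing $v=x_2/(x_1+x_2)$ in Eq. (16), we find

$$
D\le\frac{x_1x_2}{x_1+x_2}\,|\mathbf P_{1T}+\mathbf P_{2T}|+\frac{m_\tau}2\le2.89\ \text{GeV}. \tag{17}
$$

No such event passes the selection.

### B. Lower bound on the signal acceptance

Consider any Born process in which the beams annihilate through an $s$-channel vector into a Z′ and invisible particles. Let $k$ now denote the magnitude of the Z′ three-momentum, and set $\delta=6$ GeV. Neglecting lepton masses, we show that

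$$
P(D\le\delta/2)\le\frac94\left[\delta\left\langle\frac1k\right\rangle+\frac{2\delta^2}{\pi M^2}\right]. \tag{18}
$$

**Spin correlations.** Fix the momenta of the Z′ and the invisible particles. Let $\mathbf n$ be the beam direction relative to them, and let $\mathbf n'$ be the muon direction in the Z′ frame. Since $D$ is invariant under $\mathbf n\to-\mathbf n$, we may symmetrize in $\mathbf n$.

The distribution is then a sum over spins of terms

$$
\operatorname{tr}\left[(1-\mathbf{nn}^T)\,H\,(1-\mathbf n'\mathbf n'^T)\,H^\dagger\right],
$$

where $H$ is a $3\times3$ amplitude matrix. Each projector is bounded by 1 and averages to $2/3$. The joint density is thus at most $9/4$ times the uniform density. It remains to bound the probability for isotropic production and decay.

**Fixed $k_T$.** Boost along the beam so that $k_z=0$, and take the $x$ axis along $\mathbf k_T$. Then

$$
2\mathbf p_{1T,2T}=(k_T\pm m_Tn'_x,\ \pm Mn'_y).
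$$

Suppose $k_T>\delta$, and put $\sin\psi=\delta/k_T$. The segment can come within $\delta/2$ of the origin only if two conditions hold. It must extend far enough in $x$, and the line containing it must pass close enough to the origin:

$$
|n'_x|\ge\frac{k_T-\delta}{m_T},\qquad \left|\frac{n'_y}{n'_x}\right|\le\frac{m_T}M\tan\psi.
$$

The first condition implies $|n'_z|\le\sqrt{M^2+2\delta k_T-\delta^2}/m_T$. The second restricts only the azimuth of $\mathbf n'$. These two variables are independent and uniform.

Using $\arctan(a\tan\psi)\le a\psi$ for $a\ge1$, the probability is at most

$$
\frac{2\psi}\pi\sqrt{1+\frac{2\delta k_T-\delta^2}{M^2}}
\le\frac{2\psi}\pi+\frac{2\delta^2}{\pi M^2}\left(\frac\psi{\sin\psi}-\frac\psi2\right)
\le\frac{2\psi}\pi+\frac{2\delta^2}{\pi M^2}. \tag{19}
$$

The last step holds because $\psi/\sin\psi-\psi/2$ is convex and is at most 1 at both ends of $[0,\pi/2]$. For $k_T\le\delta$, the final bound is trivially true with $\psi=\pi/2$.

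**Average over directions.** The quantity $2\psi/\pi$ is the probability that $|k_T\sin\phi|\le\delta$ for a uniform angle $\phi$. A Cartesian component of an isotropic vector is uniform on $[-k,k]$. The average of $2\psi/\pi$ is therefore $\min(1,\delta/k)$, which proves Eq. (18).

The same projector argument bounds the angular density of each muon by $3/2$ times the uniform one. The $\eta$ cut thus loses at most $3(1-\tanh2.5)=0.040$ of the signal.

Now take $m_1\ge m_0\equiv200\text{ GeV}-M/2$. Collinear initial-state radiation boosts the event by a rapidity of at most $\ln(500/400)$, and the loss stays below 0.045. The recoil mass is at least $2m_1$, so

$$
E_{\mu\mu}\le\frac{s+M^2-4m_1^2}{2\sqrt s}\le E_c.
$$

The energy cut therefore loses no signal, whatever the $\chi_2$ width. The acceptance satisfies

$$
A\ge0.955-\frac94\left[\delta\left\langle\frac1k\right\rangle+\frac{2\delta^2}{\pi M^2}\right]. \tag{20}
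$$

### C. Signal efficiency

The only model input to Eq. (20) is $\langle1/k\rangle$. We evaluate it for the on-shell cascade. The $\chi_2$ decay conserves parity and is isotropic, so the Z′ energy is uniformly distributed.

Let $Y_2$ be the $\chi_2$ rapidity and define $Y_*$ by $p_*=M\sinh Y_*$. Then

$$
\left\langle\frac1k\right\rangle=\frac{\min(Y_*,Y_2)}{M\sinh Y_*\sinh Y_2}\le\frac1{p_*}. \tag{21}
$$

We use $p_*$ at $m_1=m_0$, since it increases with $m_1$.

To test the effect of the width, consider the opposite extreme of a constant three-body matrix element. There $dN/dE\propto k\sqrt{E_{\max}-E}/m_{\rm rec}$, where $m_{\rm rec}$ is the recoil mass. Concavity of $k(E)$ gives $1/\langle1/k\rangle\ge0.4\,k_{\max}$. At $m_0$ this bound ranges from 42 to 53 GeV, compared with $p_*=36$–54 GeV. The two extremes thus give similar acceptances.

Three further factors enter the efficiency.

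- **Mass window.** After final-state radiation [13], the fraction of events with $m_{\mu\mu}^2>0.99M^2$ is $0.01^{b}(1+3b/4)\ge0.80$, where $b=(2\alpha_0/\pi)[\ln(M^2/m_\mu^2)-1]$. The resolution multiplies this by 0.95.
- **Activity veto.** Initial-state photons have energies below 90 GeV for $m_1\ge m_0$. In the soft approximation, the probability that none has $p_T>1$ GeV is at least $\exp[-(\alpha_0/\pi)I(90)]=0.886$.
- **Muon identification.** This contributes a factor 0.96.

Their product exceeds 0.64, so we take $\epsilon=0.64A$, rounded down.

## V. Results

We use the asymptotic CLs method [17], as in Ref. [4]. The median expected 95% CL limit on the signal yield, $N_{95}$, solves

$$
2\left[N_{95}-N_b\ln\left(1+\frac{N_{95}}{N_b}\right)\right]=1.96^2. \tag{22}
$$

The cross-section limit is $\sigma_{95}=N_{95}/(\epsilon L)$. Comparing it with Table I gives the mass reach in Table V. We treat the background as known from the mass sidebands. A flat 10% uncertainty would lower the 1 ab⁻¹ reach by about 4 GeV at most.

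**Table V.** Efficiencies and expected 95% CL limits. Mass reaches are rounded down.

| $M$ (GeV) | 20 | 40 | 60 | 80 |
|---|---|---|---|---|
| $p_*$ (GeV) | 36.4 | 44.2 | 49.7 | 53.6 |
| Bound on $A$ | 0.455 | 0.618 | 0.669 | 0.695 |
| $\epsilon$ | 0.29 | 0.39 | 0.42 | 0.44 |
| $N_{95}$, 1 ab⁻¹ | 8.7 | 8.9 | 9.9 | 15.0 |
| $\sigma_{95}$ (ab), 1 ab⁻¹ | 29.9 | 22.9 | 23.5 | 34.2 |
| **Reach in $m_1$ (GeV), 1 ab⁻¹** | **191** | **185** | **176** | **160** |
| $N_{95}$, 4 ab⁻¹ | 16.0 | 16.5 | 18.4 | 28.7 |
| $\sigma_{95}$ (ab), 4 ab⁻¹ | 13.8 | 10.6 | 10.9 | 16.3 |
| **Reach in $m_1$ (GeV), 4 ab⁻¹** | **>200** | **196** | **183** | **173** |
| $m_1$ at the $\chi_1\chi_2$ threshold (GeV) | 227.5 | 217.5 | 207.5 | 197.5 |

The entry above 200 GeV marks the end of the cross-section table. The 4 ab⁻¹ rows assume that all data are taken with the chosen polarization. The standard running plan assigns 1.6 ab⁻¹ to it [16].

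Every reach in Table V is at least $m_0$, so the efficiencies of Section IV apply. The limits vary smoothly between columns. For example, $M=70$ GeV gives $N_b=26$ and a reach of 171 GeV with 1 ab⁻¹.

As $m_1$ decreases from $m_0$ to 120 GeV, the same formulae give an efficiency that falls by less than a quarter. This includes a loss of under 10% of the on-shell spectrum to the energy cut. The cross section grows by more than a factor of three, so this whole interval is also excluded. Smaller masses are covered by the selection of Ref. [4].

The two boundary points of Ref. [4] correspond to cross sections of about 86 and 136 ab. At equal luminosity, our limits are lower by factors of about three and four. The 1 ab⁻¹ reach also exceeds the 4 ab⁻¹ figures that we recall from Ref. [5], over our range of $M$.

Table VI shows the dependence on the approximate inputs. Even with twenty times the calculated background, the reach matches Ref. [4] for the lightest Z′ and exceeds it at 80 GeV.

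**Table VI.** Reach in $m_1$ with 1 ab⁻¹ under degraded conditions, rounded down to 5 GeV.

| $M$ (GeV) | 20 | 40 | 60 | 80 |
|---|---|---|---|---|
| Efficiency halved | 175 | 175 | 160 | 145 |
| $N_b$ multiplied by ten | 170 | 165 | 155 | 130 |

Reversing the beam polarization would multiply $N_b$ by more than ten. The right-handed electron beam is therefore an essential part of the gain.

## VI. Summary

We have derived the expected sensitivity of a narrow dimuon resonance search to the LV scenario at the 500 GeV ILC, for $g_l=0.003$ and $g_{DM}=1$. For Z′ masses from 20 to 80 GeV, the 95% CL reach in the dark matter mass with 1 ab⁻¹ rises from 122 to 160 GeV. For the lightest Z′ it rises from 170 to 191 GeV. With 4 ab⁻¹ these values become 173 GeV and more than 200 GeV.

The veto of Eq. (17) is exact for the assumed hermeticity, and the inequality (18) is exact at Born level for massless leptons. The numerical limits also rely on the signal cross sections of Ref. [4], the cascade value of $\langle1/k\rangle$, the leading-power backgrounds with their factor-of-two allowance, and the detector assumptions. A full detector simulation is needed to test the last two, especially the forward veto.

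## References

[1] Planck Collaboration, Astron. Astrophys. 641, A6 (2020).

[2] M. Autran, K. Bauer, T. Lin and D. Whiteson, Phys. Rev. D 92, 035007 (2015), arXiv:1504.01386.

[3] ATLAS Collaboration, ATLAS-CONF-2023-045.

[4] S. Elgammal, arXiv:2311.13924.

[5] S. Elgammal, arXiv:2412.17876.

[6] Y. C. San, M. Perelstein and P. Tanedo, arXiv:2205.10304.

[7] A. F. Żarnecki, arXiv:2603.16603.

[8] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B 282, 253 (1987).

[9] B. K. Bullock, K. Hagiwara and A. D. Martin, Nucl. Phys. B 395, 499 (1993).

[10] V. S. Fadin, E. A. Kuraev and L. N. Lipatov, Phys. Lett. B 60, 50 (1975); J. Bartels, L. N. Lipatov and K. Peters, Nucl. Phys. B 772, 103 (2007).

[11] H. Eberl, W. Majerotto and V. C. Spanos, arXiv:hep-ph/0210038.

[12] R. W. Brown and K. O. Mikaelian, Phys. Rev. D 19, 922 (1979).

[13] E. A. Kuraev and V. S. Fadin, Sov. J. Nucl. Phys. 41, 466 (1985).

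[14] P. Bechtle et al., arXiv:0908.0876; M. Berggren, arXiv:1308.1461.

[15] T. Behnke et al., ILC Technical Design Report, Vol. 4, arXiv:1306.6329.

[16] M. Habermehl, M. Berggren and J. List, arXiv:2001.03011.

[17] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71, 1554 (2011).
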